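\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dd}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\pdim}{\operatorname{pd}}
\newcommand{\Tor}[3]{\operatorname{Tor}_{#1}^{R}(#2,#3)}
\newcommand{\Ext}[3]{\operatorname{Ext}^{#1}_{R}(#2,#3)}
\newcommand{\Extv}[3]{\widehat{\operatorname{Ext}}{}^{#1}_{R}(#2,#3)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notes}[theorem]{Notes}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\title[Vanishing of maps on Ext]{Vanishing of maps on Ext over local rings\\
via two homotopies}
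\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a non-regular noetherian local ring $(R,\fm,k)$, reduction modulo $\fm$
induces the zero map on $\Ext{}kM$ whenever $M$ has finite projective
dimension. This theorem of Avramov and Iyengar is given a short proof, which
consists of two applications of the comparison theorem to the minimal free
resolution of $k$. Neither stable cohomology nor any multiplicative structure
is used. The theorem of Martsinkovsky on which the original proof depends
follows by the same method.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R$ is a commutative noetherian local ring, $\fm$ is its maximal
ideal, and $k=R/\fm$. \emph{Singular} means not regular. Modules need not be
finitely generated unless they are called finite.

The purpose of this note is to give an elementary proof of a result of Avramov
and Iyengar \cite{AI}:

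\begin{Theorem}
Let $M$ be an $R$-module with $\pdim_RM<\infty$, and let
$\pi^M\colon M\to M/\fm M$ be the projection. When $R$ is singular,
$\Ext nk{\pi^M}=0$ for every integer $n$.
\end{Theorem}

The idea is to multiply a cocycle with values in $M$ by a basis element of high
degree in the minimal resolution of $k$. The product is a component of a chain
map, built from the one constructed in Section~1. That chain map is
null-homotopic for degree reasons, so by minimality it vanishes modulo $\fm$.
Beyond basic homological algebra, the only input is Serre's theorem that
$\pdim_Rk$ is infinite when $R$ is singular. The argument is carried out in
Section~2, which closes with a comparison to earlier work. In Section~3 it is
used to recover the result on stable cohomology that is quoted in \cite{AI}.

\section{Homotopies}

This section fixes notation and constructs the one map that the proof requires.

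Tensor products are taken over $R$, with
$\dd(y\otimes x)=\dd y\otimes x+(-1)^{|y|}y\otimes\dd x$. For an $R$-linear map
of complexes $\alpha$ that raises degrees by $j$, set
\[
d(\alpha)=\dd\alpha-(-1)^j\alpha\dd\,.
\]
One has $d^2=0$. We call $\alpha$ a \emph{chain map} if $d(\alpha)=0$, and
\emph{null-homotopic} if $\alpha=d(s)$ for some $s$ of degree $j+1$. The
subcomplex of a complex $G$ formed by its components of degree less than $j$ is
written $G_{<j}$.

From now on $\varepsilon\colon F\to k$ is a minimal free resolution; thus
$\dd F\subseteq\fm F$. We use the comparison theorem in the following standard
form.

\begin{chunk}
\label{ch:homotopy}
If $X$ is a complex with $\HH_i(X)=0$ for all $i\ge j$, then every chain map
$\alpha\colon F\to X$ of degree $j$ is null-homotopic.
\end{chunk}

To see this, suppose that $s$ has been defined on $F_{<i}$ and satisfies
$\alpha=d(s)$ there; for $i=0$ this is vacuous. Then $\alpha-(-1)^js\dd$ sends
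$F_i$ to cycles of degree $i+j$. These are boundaries and $F_i$ is free, so the
map lifts through $\dd$. The lifting defines $s$ on~$F_i$.

\begin{lemma}
\label{lem:lift}
Let $G$ be a minimal free resolution of a finite $R$-module. For each
$b\in G_j$ there is a chain map $\varphi\colon F\to G\otimes F$ of degree $j$
such that
\[
\varphi(x)-b\otimes x\in G_{<j}\otimes F\quad\text{for all}\quad x\in F\,.
\]
\end{lemma}

\begin{proof}
The complex $D=\Ker(\varepsilon\colon F\to k)$ is exact and contains $\fm F$.
The subcomplex $G_{<j}\otimes D$ of $G\otimes F$ is exact too, as it has a
finite filtration whose quotients $G_i\otimes D$ are direct sums of shifts of
$D$.

Set $\sigma(x)=b\otimes x$. The chain map $d(\sigma)$ sends $x$ to
$\dd b\otimes x$, which lies in $G_{<j}\otimes D$ because
$\dd b\in\fm G_{j-1}$. By \ref{ch:homotopy} we have $d(\sigma)=d(h)$ for some
$h\colon F\to G_{<j}\otimes D$ of degree $j$. Take $\varphi=\sigma-h$.
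\end{proof}

\section{Singular rings}

Here is the main result, in the general form of \cite[Theorem 2.1]{AI}. Its
hypothesis on Tor holds whenever $N$ has finite projective or flat dimension.
The statement in the introduction is the case $N=M$ and $\beta=\pi^M$.

\begin{theorem}
\label{thm:main}
Let $R$ be singular, and let $N$ be an $R$-module with $\Tor ikN=0$ for
$i\gg0$.

If an $R$-linear map $\beta\colon M\to V$ factors through $N$, and $\fm V=0$,
then
\[
\Ext nk\beta=0\quad\text{for all}\quad n\in\BZ\,.
\]
\end{theorem}

\begin{proof}
Every homomorphism $N\to V$ kills $\fm N$. It therefore suffices to prove that
$f(F_n)\subseteq\fm N$ for each cocycle $f\colon F_n\to N$.

Regard $f$ as a chain map $F\to\Sigma^nN$ of degree zero, where $\Sigma^nN$ is
$N$ placed in degree $n$, and set $X=F\otimes\Sigma^nN$. Since
$\HH_i(X)=\Tor{i-n}kN$, we can choose $j\ge0$ with $\HH_i(X)=0$ for $i\ge j$.
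As $R$ is singular, $\pdim_Rk$ is infinite by Serre's theorem \cite[2.2.7]{BH},
so $F_j\ne0$. Let $b$ be an element of a basis of $F_j$, take $\varphi$ from
Lemma~\ref{lem:lift} with $G=F$, and form the chain map of degree $j$
\[
\psi\colon F\xrightarrow{\ \varphi\ }F\otimes F
\xrightarrow{\ 1\otimes f\ }X\,.
\]

For $x\in F_n$ the element $\varphi(x)-b\otimes x$ lies in
$\bigoplus_{i<j}F_i\otimes F_{n+j-i}$. Here $n+j-i>n$, and $f$ vanishes in
those degrees, so
\begin{equation}
\label{eq:value}
\psi(x)=b\otimes f(x)\quad\text{for all}\quad x\in F_n\,.
\end{equation}
On the other hand, \ref{ch:homotopy} gives $\psi=d(s)$ for some $s$, and then
the minimality of $F$ yields
\begin{equation}
\label{eq:minimal}
\psi(F)\subseteq\dd X+s(\dd F)\subseteq\fm X\,.
\end{equation}
Thus $b\otimes f(x)$ is in $\fm(F_j\otimes N)$. Taking the coefficient of $b$,
we get $f(x)\in\fm N$.
\end{proof}

The proof of the theorem is now complete, and the rest of the note draws
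consequences. The first one is \cite[Corollary 2.2]{AI}. Because only the
vanishing of Tor is assumed above, there is no need to compare flat and
projective dimensions.

\begin{corollary}
Let $R$ be singular. If an $R$-linear map $\alpha\colon V\to M$ with $\fm V=0$
factors through a module $L$ of finite injective dimension, then
$\Tor nk\alpha=0$ for all $n\in\BZ$.
\end{corollary}

\begin{proof}
Write $(-)^\vee$ for the Matlis dual, which is an exact and faithful functor.
Each $F_i$ is finite free, so $\Tor ik{L^\vee}\cong\Ext ikL^\vee$, and this is
zero for $i\gg0$. Theorem~\ref{thm:main} therefore applies to $\alpha^\vee$.
Adjunction identifies $\Tor nk\alpha^\vee$ with $\Ext nk{\alpha^\vee}=0$.
\end{proof}

The second one adds the easy converse, also found in \cite[Theorem 2.4]{AI}.

\begin{corollary}
Let $M$ be a non-zero finite $R$-module with $\pdim_RM<\infty$. The map
$\Ext{}k{\pi^M}$ is non-zero if and only if $R$ is regular.
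\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} settles the singular case. When $R$ is regular, let $e$
be the largest integer with $F_e\ne0$. Every map $F_e\to M$ is a cocycle, so
$\Ext ek{\pi^M}$ is surjective. Its target $\Hom_R(F_e,M/\fm M)$ is non-zero by
Nakayama's Lemma.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} needs only finitely many Tor modules to
vanish, and the first tensor factor may resolve any finite module $L$. Over any
local ring it shows the following: if $\Ext nk{\pi^N}\ne0$, and for some
$j\ge0$ one has $\Tor iLN=0$ whenever $j-n\le i\le j$, then $\pdim_RL<j$.

For this, take a cocycle $f$ with $f(F_n)\nsubseteq\fm N$ and a minimal free
resolution $G$ of $L$, and set $X=G\otimes\Sigma^nN$. If $G_j$ had a basis
element $b$, Lemma~\ref{lem:lift} would produce $\psi\colon F\to X$ satisfying
\eqref{eq:value}. As $\HH_i(X)=0$ for $j\le i\le j+n$, the induction in
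\ref{ch:homotopy} would define $s$ on $F_0,\dots,F_n$. This gives
$\psi(F_n)\subseteq\fm X$, contrary to the choice of~$f$.
\end{remark}

\begin{notes}
For $N$ of finite projective dimension, Theorem~\ref{thm:main} is due to
Avramov and Iyengar \cite{AI}. They show that $\Extv{}k-$ commutes with direct
sums, and then quote Martsinkovsky's Theorem~\ref{thm:stable} below. The short
proof of the latter by Avramov and Veliche \cite[5.1.7, 5.1.8]{AV} rests on the
structure theorem that presents $\Ext{}kk$ as the universal enveloping algebra
of a graded Lie algebra. That structure also underlies Ferraro's recent
Gorenstein analogue of the theorem \cite{Fe}. None of it is needed here.

The case $\beta=\pi^R$ is due to Lescot \cite[1.4]{Le}. As explained in
\cite{AI}, it is equivalent to Dutta's theorem \cite[1.3]{Du} that over a
singular ring no syzygy of $k$ has a non-zero free summand. Ghosh, Gupta, and
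Puthenpurakal \cite{GGP}, extending work of Takahashi \cite{Ta}, have an
elementary proof of that case by induction on depth. It requires a hypothesis
on the module that survives reduction modulo $R$-regular elements, and so does
not apply as it stands to modules of finite projective dimension.

The closest antecedent of our construction is the pairing
\[
\Ext{}kR\otimes_k\Tor{}kM\longrightarrow\Ext{}kM\,,
\]
which goes back, in dual form, to Lescot, and is studied by Iyengar, Maitra,
and Tribone \cite[Section 2]{IMT}. They use the fact that it kills certain
elements for degree reasons. The map $\psi$ is a chain-level product of the
same kind, of a class in $\Ext nkN$ with one in $\Tor jkk$. The point added
here is formula \eqref{eq:value}, by which $f$ modulo $\fm$ can be read off
from the homotopy class of the product.
\end{notes}

\section{Bounded chain maps}

Call a homogeneous map $F\to F$ \emph{bounded} if it vanishes on $F_i$ for
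$i\gg0$. Stable cohomology $\Extv{}kk$ is the cohomology of $\Hom_R(F,F)$
modulo the subcomplex of bounded maps. The next result was not used above.

\begin{theorem}[Martsinkovsky]
\label{thm:stable}
When $R$ is singular, the canonical map $\Ext nkk\to\Extv nkk$ is injective for
every $n$.
\end{theorem}

\begin{proof}
By the cohomology exact sequence, a class in the kernel is represented by a
bounded chain map. We view it as a chain map $g\colon F\to P$ of degree zero,
where $P=\Sigma^n(F_{<m})$ for some $m\ge1$. The same class is represented by
the cocycle $f=(\Sigma^n\varepsilon)g\colon F\to\Sigma^nk$, and we show that
$f=0$.

Since $P$ is a bounded free complex, $\HH(F\otimes P)\cong\HH(k\otimes P)$ is
bounded. Choose $j\ge0$ with $\HH_i(F\otimes P)=0$ for $i\ge j$, a basis
element $b$ of $F_j$, and $\varphi$ as in Lemma~\ref{lem:lift}. By
\ref{ch:homotopy} the map $(1\otimes g)\varphi$ is null-homotopic, and hence so
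is $\psi=(1\otimes f)\varphi$. Now \eqref{eq:value} and \eqref{eq:minimal} hold
with $N=k$, and they give $f=0$.
\end{proof}

\begin{notes}
Theorem~\ref{thm:stable} is \cite[Theorem 6]{Mar}. It is pointed out in
\cite[Section 3]{IMT} that the statement is also a reformulation of
\cite[1.6]{Le}. The attributions to \cite{Du,Le,Mar} in this note follow
\cite{AI,IMT}; those three originals were not consulted.
\end{notes}

\begin{thebibliography}{99}

\bibitem{AI}
L.~L.~Avramov, S.~B.~Iyengar,
\emph{Bass numbers over local rings via stable cohomology},
J. Commut. Algebra \textbf{5} (2013), 5--15; arXiv:1208.4458.

\bibitem{AV}
L.~L.~Avramov, O.~Veliche,
\emph{Stable cohomology over local rings},
Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{BH}
W.~Bruns, J.~Herzog,
\emph{Cohen--Macaulay rings}, revised edition,
Cambridge Univ. Press, Cambridge, 1998.

\bibitem{Du}
S.~P.~Dutta,
\emph{Syzygies and homological conjectures},
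Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15},
Springer, New York, 1989, 139--156.

\bibitem{Fe}
L.~Ferraro,
\emph{On a question of Takahashi concerning direct summands of syzygies},
preprint (2026), arXiv:2611.01630.

\bibitem{GGP}
D.~Ghosh, A.~Gupta, T.~J.~Puthenpurakal,
\emph{Characterizations of regular local rings via syzygy modules of the
residue field},
J. Commut. Algebra \textbf{10} (2018), 327--337; arXiv:1511.08012.

\bibitem{IMT}
S.~B.~Iyengar, S.~Maitra, T.~Tribone,
\emph{Unstable elements in cohomology and a question of Lescot},
preprint (2025), arXiv:2507.23213.

\bibitem{Le}
J.~Lescot,
\emph{La s\'erie de Bass d'un produit fibr\'e d'anneaux locaux},
S\'eminaire d'alg\`ebre Dubreil--Malliavin (Paris, 1982),
Lecture Notes in Math. \textbf{1029}, Springer, Berlin, 1983, 218--239.

\bibitem{Mar}
A.~Martsinkovsky,
\emph{A remarkable property of the (co)syzygy modules of the residue field of a
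nonregular local ring},
J. Pure Appl. Algebra \textbf{110} (1996), 9--13.

\bibitem{Ta}
R.~Takahashi,
\emph{Syzygy modules with semidualizing or G-projective summands},
J. Algebra \textbf{295} (2006), 179--194.

\end{thebibliography}

\end{document}
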